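# Schur Number Five by Hand: The Bounds 160 and 311

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heule showed that the fifth Schur number is $S(5)=160$, using a computer proof of two petabytes. We sought a simpler proof and **fall short: the inequality $S(5)\le160$ is not proved here.** We prove $160\le S(5)\le311$ by hand. The lower bound is reduced to two small tables. The upper bound follows from a short parity argument and the classical descriptions of the triangle-free three-colorings of $K_{15}$ and $K_{16}$. Combined with a recent computer-assisted Ramsey bound, our reduction gives $S(5)\le291$, independently of Heule's computation.

## Introduction

Schur (1917) proved that the positive integers cannot be split into finitely many classes, each free of solutions of $a+b=c$. Here $a=b$ is allowed. The *Schur number* $S(k)$ is the largest $n$ such that $\{1,\dots,n\}$ splits into $k$ such classes.

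A small case shows our approach. Suppose that $1,\dots,14$ could be split into three classes. Three numbers $a,b,c\le7$ then lie in the same class. No distance between two of the six points $\pm a,\pm b,\pm c$ lies in that class, so the distances two-color the edges of $K_6$. This coloring has a monochromatic triangle, whose side lengths solve Schur's equation. Hence $S(3)\le13$, which is sharp.

For five colors, the only proof of the exact value known to us is that of Heule (2018). It took about 14 CPU years to find and 36 more to check. We do not replace it. Our results are the following:

- We verify $S(5)\ge160$ with 80 multiplications and 96 additions modulo 161. The coloring is the one displayed by Heule, and only the verification is ours.
- We prove $S(5)\le311$ without computer search. The key step is that the intersection of two neighborhoods must have both odd and even size.
- We deduce $S(5)\le301$ and $S(5)\le291$ from computer-assisted bounds on a Ramsey number.

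## Schur Numbers and Ramsey Numbers

The first four Schur numbers are $1,4,13,44$, the last due to Golomb and Baumert (1965). Exoo (1994) proved $S(5)\ge160$. Fredricksen and Sweet (2000) studied palindromic colorings and their behavior under modular multiplication, which we use below.

Let $R_k(3)$ be the least $N$ such that every $k$-coloring of the edges of $K_N$ has a monochromatic triangle. The standard estimates give $S(5)\le5(R_4(3)-1)$; see Eliahou and Revuelta (2020). Sánchez-Flores (1995) proved $R_4(3)\le64$. Fettes, Kramer, and Radziszowski (2004) proved $R_4(3)\le62$ by computer, following a long computer-free manuscript of Kramer. A preprint of Tatarevic (2026) obtains $R_4(3)\le60$ by SAT solving. Through the standard estimate, these three results bound $S(5)$ by 315, 305, and 295.

Several of our ideas have precedents. Intersections of two neighborhoods of the same color are the *attaching sets* of Kramer and of Fettes, Kramer, and Radziszowski. Cutting a large neighborhood into three pieces of size at most five is also central to Tatarevic's proof. We recall that the centered-interval reduction (Lemma 1) has circulated informally, although we cannot give a reference, and we claim no priority for it.

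Proposition 5 below is a special case of the theorem of Sánchez-Flores. Our contribution is its short proof, which uses the reflection $x\mapsto-x$. Lemma 4 may be implicit in the earlier work on attaching sets.

## Technical Background

**Good colorings.** An edge coloring of a complete graph is *good* if it has no monochromatic triangle. We write $N_i(x)$ for the set of vertices joined to $x$ in color $i$. A vertex set is *$i$-free* if it spans no edge of color $i$. In a good coloring, $N_i(x)$ is $i$-free. It follows that good colorings with one, two, and three colors have at most $2$, $1+2\cdot2=5$, and $1+3\cdot5=16$ vertices, respectively (Greenwood and Gleason 1955).

**Symmetric colorings.** A coloring is *symmetric* if it has a color-preserving involution $x\mapsto\bar x$ that fixes no vertex.

**Fifteen and sixteen vertices.** We use two published results.

**Theorem A** (Kalbfleisch and Stanton 1968). *Up to isomorphism there are exactly two good three-colorings of $K_{16}$. In both, each color forms the 5-regular Clebsch graph. In particular, every vertex has five $i$-neighbors, and two vertices not joined in color $i$ have exactly two common $i$-neighbors.*

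**Theorem B** (Heinrich 1977). *Every good three-coloring of $K_{15}$ is obtained from a good three-coloring of $K_{16}$ by deleting a vertex.*

## The Certificate

Let $\|t\|$ be the distance from $t$ to the nearest multiple of 161. The sets $A_1,\dots,A_5$ in Table 1 partition $\{1,\dots,80\}$. Give $t\in\{1,\dots,160\}$ color $i$ if $\|t\|\in A_i$. This is the coloring in Figure 1 of Heule (2018).

To check it, we multiply each class by its own factor $m_i$. The factor is chosen to move most of the class into the middle third of the residues, where no sums can occur. Put $B_i=\{\|m_it\|:t\in A_i\}$.

| $i$ | $A_i$ | $m_i$ | $B_i$, in corresponding order |
|---|---|---|---|
| 1 | 1, 4, 9, 11, 14, 16, 19, 21, 29, 31, 34, 39, 49, 51, 54, 57, 64, 69, 77 | 64 | 64, 66, 68, 60, 70, 58, 72, 56, 76, 52, 78, 80, 77, 44, 75, 55, 71, 69, 63 |
| 2 | 2, 3, 12, 13, 30, 38, 44, 48, 52, 53, 58, 62, 63, 72, 80 | 32 | 64, 65, 62, 67, 6, 72, 41, 74, 54, 75, 76, 52, 77, 50, 16 |
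| 3 | 5, 6, 7, 8, 18, 20, 33, 35, 37, 46, 47, 50, 59, 60, 71, 73, 75 | 12 | 60, 72, 77, 65, 55, 79, 74, 63, 39, 69, 80, 44, 64, 76, 47, 71, 66 |
| 4 | 10, 17, 22, 40, 41, 42, 43, 55, 56, 61, 67, 68, 70 | 6 | 60, 59, 29, 79, 76, 70, 64, 8, 14, 44, 80, 75, 63 |
| 5 | 15, 23, 24, 25, 26, 27, 28, 32, 36, 45, 65, 66, 74, 76, 78, 79 | 3 | 45, 69, 72, 75, 78, 80, 77, 65, 53, 26, 34, 37, 61, 67, 73, 76 |

*Table 1: The five classes and their multiples.*

Suppose that $a+b=c$ in color $i$. Multiplying by $m_i$ gives $u\le v\le w$ in $B_i$ with $\pm u\pm v\pm w\equiv0\pmod{161}$ for some choice of signs. These numbers lie between 1 and 80, so either $u+v=w$ or $u+v+w=161$. In both cases
$$w=\|u+v\|\qquad\text{and}\qquad u+2v\le161 .$$
In particular $u\le53$. Table 2 lists all pairs $u\le v$ in $B_i$ with $u+2v\le161$.

| $i$ | $u$ | $v$ | $\lVert u+v\rVert$ |
|---|---|---|---|
| 1 | 44 | 44, 52, 55, 56, 58 | 73, 65, 62, 61, 59 |
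| 1 | 52 | 52 | 57 |
| 2 | 6 | 6, 16, 41, 50, 52, 54, 62, 64, 65, 67, 72, 74, 75, 76, 77 | 12, 22, 47, 56, 58, 60, 68, 70, 71, 73, 78, 80, 80, 79, 78 |
| 2 | 16 | 16, 41, 50, 52, 54, 62, 64, 65, 67, 72 | 32, 57, 66, 68, 70, 78, 80, 80, 78, 73 |
| 2 | 41 | 41, 50, 52, 54 | 79, 70, 68, 66 |
| 2 | 50 | 50, 52, 54 | 61, 59, 57 |
| 2 | 52 | 52, 54 | 57, 55 |
| 3 | 39 | 39, 44, 47, 55, 60 | 78, 78, 75, 67, 62 |
| 3 | 44 | 44, 47, 55 | 73, 70, 62 |
| 3 | 47 | 47, 55 | 67, 59 |
| 4 | 8 | 8, 14, 29, 44, 59, 60, 63, 64, 70, 75, 76 | 16, 22, 37, 52, 67, 68, 71, 72, 78, 78, 77 |
| 4 | 14 | 14, 29, 44, 59, 60, 63, 64, 70 | 28, 43, 58, 73, 74, 77, 78, 77 |
| 4 | 29 | 29, 44, 59, 60, 63, 64 | 58, 73, 73, 72, 69, 68 |
| 4 | 44 | 44 | 73 |
| 5 | 26 | 26, 34, 37, 45, 53, 61, 65, 67 | 52, 60, 63, 71, 79, 74, 70, 68 |
| 5 | 34 | 34, 37, 45, 53, 61 | 68, 71, 79, 74, 66 |
| 5 | 37 | 37, 45, 53, 61 | 74, 79, 71, 63 |
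| 5 | 45 | 45, 53 | 71, 63 |
| 5 | 53 | 53 | 55 |

*Table 2: The 96 sums to be checked.*

No entry of the last column lies in the corresponding $B_i$. Hence $S(5)\ge160$.

## Encoding

For the upper bound, we turn a five-coloring of numbers into a symmetric four-coloring of edges.

**Lemma 1.** *If $K_{2m}$ has no symmetric good four-coloring, then $S(5)\le10m-9$.*

*Proof.* Put $h=5(m-1)+1$, so that $2h=10m-8$. Suppose that $\chi$ is a five-coloring of $\{1,\dots,2h\}$ with no monochromatic $a+b=c$. Some $m$ numbers in $\{1,\dots,h\}$ share a color, say color 5. Let $X$ consist of these numbers and their negatives, and give the edge $xy$ the color $\chi(|x-y|)$.

For $x<y<z$ we have $(y-x)+(z-y)=z-x$, so this coloring is good. The length of each edge is a sum or a difference of two numbers of color 5, so no edge has color 5. Finally, $x\mapsto-x$ preserves colors and fixes no point of $X$. We have constructed a symmetric good four-coloring of $K_{2m}$, a contradiction. ∎

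## Pentagons

Consider a good three-coloring of $K_{16}$, a color $i$, and a vertex $a$. *Label* each of the ten vertices outside $\{a\}\cup N_i(a)$ by its set of $i$-neighbors in $N_i(a)$. The following standard facts come from Theorem A.

**(L1)** *The labels are the ten pairs in $N_i(a)$, each occurring once.* Indeed, each label has size two. Each pair in $N_i(a)$ has exactly one common $i$-neighbor other than $a$, and that vertex lies outside $N_i(a)$.

**(L2)** *Two labeled vertices are joined in color $i$ if and only if their labels are disjoint.* Indeed, joined vertices have disjoint labels because the coloring is good. Each labeled vertex has $5-2=3$ labeled $i$-neighbors, and exactly three pairs are disjoint from its label.

We call an $i$-free set of five vertices an *$i$-free pentagon*.

**Lemma 2.** *In a good three-coloring of $K_{16}$, every $i$-free pentagon $Q$ equals $N_i(p)$ for some vertex $p$. In a good three-coloring of $K_{15}$ or $K_{16}$, every vertex outside an $i$-free pentagon has two or five $i$-neighbors in it.*

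*Proof.* Consider $K_{16}$ first, and label the vertices with respect to some $a\in Q$. By (L1) and (L2), the other four vertices of $Q$ have distinct, pairwise intersecting labels.

Four such pairs share an element. Otherwise three of them would form a triangle, and no further pair meets all three sides of a triangle. The shared element $p$ is joined in color $i$ to all of $Q$, so $Q=N_i(p)$.

Now $p$ has five $i$-neighbors in $Q$. By Theorem A, every other vertex outside $Q$ has two. The statement for $K_{15}$ follows by Theorem B. ∎

**Lemma 3.** *In a good three-coloring of $K_{16}$, let $P$ be a $k$-free pentagon and let $T$ be a vertex set disjoint from $P$. If every vertex of $P$ has two or five $k$-neighbors in $T$, then $|T|$ is 5 or 11.*

*Proof.* By Lemma 2, $P=N_k(a)$ for some $a$. By (L1), the labels of the vertices in $T\setminus\{a\}$ are the edges of a simple graph $H$ on $P$. A vertex $z\in P$ has $\deg_H(z)$ neighbors of color $k$ in $T\setminus\{a\}$, and $\deg_H(z)\le4$.

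If $a\notin T$, then all degrees of $H$ equal two, so $|T|=5$.

If $a\in T$, then all degrees of $H$ are one or four. The degree sum is even, so some degree is four. If exactly one is, then $H$ has four edges and $|T|=5$. If at least two are, then no degree is one, so $H=K_5$ and $|T|=11$. ∎

## Parity

We now apply the two lemmas in different neighborhoods of a four-coloring.

**Lemma 4.** *Consider a good four-coloring in which $|N_j(v)|\ge15$ for all vertices $v$ and colors $j$. Let the edge $xy$ have color $k$, and let $i\ne k$ satisfy*
$$|N_i(x)|=16\qquad\text{and}\qquad|N_i(x)\cap N_k(y)|=5 .$$
*Then $|N_i(x)\cap N_i(y)|$ is odd.*

*Proof.* Put
$$Y=N_i(x),\qquad P=Y\cap N_k(y),\qquad T=Y\cap N_i(y).$$
Then $Y$ is a good three-colored $K_{16}$, the set $P$ is a $k$-free pentagon in $Y$, and $T$ is disjoint from $P$. Also $y\notin Y$, because $k\ne i$.

Fix $z\in P$ and put $Q=Y\cap N_k(z)$. By Theorem A applied to $Y$, the set $Q$ has five vertices. It is $i$-free because $Y$ is.

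The set $N_k(z)$ is a good three-colored $K_{15}$ or $K_{16}$. It contains the $i$-free pentagon $Q$ and the vertex $y\notin Q$. By Lemma 2, $y$ has two or five $i$-neighbors in $Q$. These neighbors form the set
$$Q\cap N_i(y)=T\cap N_k(z).$$
Thus every $z\in P$ has two or five $k$-neighbors in $T$. Lemma 3, applied in $Y$, gives $|T|\in\{5,11\}$. ∎

**Proposition 5.** *$K_{64}$ has no symmetric good four-coloring.*

*Proof.* Suppose that it has one. The four color degrees of any vertex are at most 16 and sum to 63. They are therefore $16,16,16,15$ in some order.

Choose a vertex $x$, and let $k$ be the color of the edge $x\bar x$. The set $N_k(\bar x)\setminus\{x\}$ has at least 14 vertices and is disjoint from $N_k(x)$. It is thus the union of the three sets
$$N_i(x)\cap N_k(\bar x),\qquad i\ne k .$$
Each of these avoids two colors, so it has at most five vertices. Hence at least two of them have exactly five.

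At least two of the three colors $i\ne k$ also satisfy $|N_i(x)|=16$. Some color $i$ therefore meets both conditions of Lemma 4 with $y=\bar x$. Consequently $N_i(x)\cap N_i(\bar x)$ has odd size.

But the involution maps this set to itself and fixes no vertex, so its size is even. This is a contradiction. ∎

**Theorem 6.** $160\le S(5)\le311$.

*Proof.* The lower bound is the certificate above. The upper bound follows from Proposition 5 and Lemma 1 with $m=32$. ∎

## Correctness

Theorem 6 depends only on Theorems A and B, the arguments above, and the arithmetic in the two tables. The coloring in Table 1 is borrowed, but its validity is checked in full.

Two stronger bounds follow if computer-assisted results are admitted:

- Fettes, Kramer, and Radziszowski (2004) show that $K_{62}$ has no good four-coloring. Lemma 1 with $m=31$ gives $S(5)\le301$.
- The preprint of Tatarevic (2026) shows that $K_{60}$ has no good four-coloring. Lemma 1 with $m=30$ gives $S(5)\le291$.

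We have not rechecked either computation, and Theorem 6 uses neither.

## Conclusions and Future Work

We gave a hand verification of the sharp lower bound on $S(5)$ and a short proof of the upper bound 311. For the inequality $S(5)\le160$, Heule's computation is still needed.

Lemma 1 cannot close this gap. A valid four-coloring of $\{1,\dots,44\}$ colors the distances between the points $\pm1,\dots,\pm22$, which gives a symmetric good four-coloring of $K_{44}$. The hypothesis of the lemma therefore requires $m\ge23$, and the lemma can never give a bound below 221. A simple proof of the exact value must use more arithmetic structure than a single reflection.

A more modest goal is a short proof of Proposition 5 for $K_{62}$, which would give $S(5)\le301$ by hand. One obstacle is that neighborhoods of size 13 and 14 can then occur, and Lemma 2 does not cover them.
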